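# Optimal Global Precision in Critical Quantum Metrology: From Prior Information to Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Critical quantum sensors were recently argued to improve on the prior standard deviation by at most a constant factor. We derive a quantum Ziv-Zakai bound for any number of feedback rounds, allowing quantum memory and collective measurements, and use it to determine when this limit holds. The answer depends on the tail $|\theta-\theta_c|^{-2a}$ of the quantum Fisher information. For $a\ge1$, the gain from one probe per round is bounded by a constant per round, at every prior width. For $a<1$, we obtain the optimal mean-square error up to constant factors for all numbers of rounds and repetitions, under an explicit fidelity-decay condition. The required scaling properties are proved for two models. Starting from a prior of fixed width, the Stark chain needs $\Theta(\ln N)$ rounds to reach its critical precision. The XY chain reaches Heisenberg scaling with $\log_2\ln N+O(1)$ ground-state preparations and single-spin readout, and this number is necessary.

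*Introduction.—* The quantum Fisher information (QFI) of a many-body ground state peaks near a quantum phase transition. The quantum Cramér-Rao bound (QCRB) then suggests a precision beyond the standard quantum limit (SQL), or even beyond the Heisenberg limit (HL) [1–4]. The limits of this local sensitivity are well understood [5,6]. However, the peak narrows as the system size $N$ grows, so a sensor has to locate the parameter before it can use the peak.

Zeng, Liu, and Zhang [7] studied this problem with the quantum Ziv-Zakai bound (QZZB) [8,9]. At the prior width where the QZZB meets the QCRB, they bounded the enhancement over the prior standard deviation (SD) by a numerically extracted constant. They concluded that second-order criticality provides only a constant gain.

Earlier, Salvia, Mehboudi, and Perarnau-Llobet [10] used finite-size scaling to show that non-adaptive sensors obey the SQL when $1\le d\nu\le2$. Here $d$ is the spatial dimension and $\nu$ is the correlation-length exponent. They proposed moving the critical point to the current estimate after each measurement. Their simulations of an Ising chain gave a mean-square error (MSE) of about $N^{-3/2}$ with 24 measurements. An adaptive scheme has also been outlined for first-order transitions [11]. These works do not determine the best precision at a given number of feedback rounds.

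In this Letter, we determine that precision. We derive a QZZB that follows the information gained in each round, and we show that the tail of the QFI separates two regimes. In one, the constant gain of Ref. [7] holds at every prior width and in every round. In the other, the gain is unbounded, and a simple protocol matches our bound. The two models of Ref. [7] fall in different regimes. All results are analytical, and the proofs are in the Supplemental Material (SM).

*Quantum Fisher information and critical sensing with feedback.—* The parameter $\theta$ has a uniform prior on an interval $I$ of width $W$. For each control setting $b$, the sensor supplies a finite-dimensional state $\rho_b(\theta)$ that is continuously differentiable in $\theta$.

A protocol has $k$ rounds and a quantum memory whose initial state is independent of $\theta$. In each round, an arbitrary $\theta$-independent instrument acts on the memory, the classical record selects $b$, and $M$ fresh copies of $\rho_b(\theta)$ are stored. A final joint measurement gives the estimate. Non-adaptive sensing with a fixed setting is the case $k=1$. We write $\Sigma_k$ for the infimum of the MSE over all protocols and define the enhancement factor

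$$\eta_k=\frac{W}{\sqrt{12\,\Sigma_k}}.\tag{1}$$

For a critical probe, $b$ is the position of the critical point, set by a bias field, and $x=\theta-b$ is the detuning. We use finite-size scaling in the form of an upper bound,

$$F_Q[\rho_b(\theta)]\le f(x)^2,\qquad f(x)=\frac{\kappa}{w}\Big(1+\frac{|x|}{w}\Big)^{-a}.\tag{2}$$

Here $w$ is the critical width, and $\kappa,a>0$ do not depend on $N$. We set $R=W/w$.

Reference [7] uses one exponent, $\alpha=2$, for both the peak height $w^{-\alpha}$ and the tail $|x|^{-\alpha}$. We keep the peak height and leave the tail free. For an extensive second-order transition with $d\nu<2$, scaling theory gives $w\propto N^{-1/(d\nu)}$ and $F_Q\propto N|x|^{d\nu-2}$ outside the peak [1,2]. This corresponds to $a=1-d\nu/2<1$.

Attaining a bound also requires that distant parameter values can be distinguished. Let $g(x)=\int_0^xf$. We say that the *decay condition* holds if the state depends only on $x$ and some fixed measurement with finitely many outcomes has probabilities $p_x(y)>0$ obeying

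$$\sum_y\sqrt{p_x(y)p_{x'}(y)}\le e^{-c_0[g(x)-g(x')]^2}\qquad(|x|,|x'|\le W),\tag{3}$$

with $c_0>0$ independent of $N$. If the ground states have positive amplitudes in a fixed basis, measuring in that basis makes the left side equal to the fidelity $\mathcal F$. Equation (3) is then a one-sided form of the fidelity scaling of Rams and Damski [12].

*Adaptive quantum Ziv-Zakai bound.—* Let $L\ge0$ be any concave nondecreasing function that bounds the Bures length on all measurable sets $E\subset I$, for all settings:

$$\frac12\int_E d\theta\,\sqrt{MF_Q[\rho_b(\theta)]}\le L(|E|).\tag{4}$$

**Result 1.** *For any probe obeying Eq. (4), critical or not,*

$$\Sigma_k\ge\frac{W_k^2}{12},\qquad W_0=W,\qquad W_{j+1}=\frac{W_j}{1+L(W_j)}.\tag{5}$$

The gain in a round is thus limited by the Bures length that fits inside the remaining uncertainty. For $k=1$, Górecki *et al.* [13] obtained this inequality with $2\pi e$ in place of $12$. We borrow their idea of bounding the maximum of a likelihood by its variation. The new step is to propagate the variation through feedback and quantum memory.

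We now apply the method to critical probes, starting with fast tails.

**Result 2.** *If Eq. (2) holds with $a\ge1$, then for all $W$, $M$, and $k$,*

$$\eta_k\le\Big[\sqrt8\,\big(2+\kappa\sqrt M\ln3\big)\Big]^k.\tag{6}$$

For slow tails, $0<a<1$, take $R>e$ and define

$$\varepsilon_k=R^{a^k}M^{-(1-a^k)/(2-2a)},\qquad k_*=\min\{k:\varepsilon_k\le e\}.\tag{7}$$

**Result 3.** *If Eqs. (2) and (3) hold with $0<a<1$ and every $b\in I$ is available, then for all $M,k\ge1$ and $R>e$,*

$$\Sigma_k\asymp\begin{cases}w^2\varepsilon_k^2,&k\le k_*,\\[4pt] \dfrac{w^2}{M(k-k_*)},&k>k_*.\end{cases}\tag{8}$$

*Here $\asymp$ denotes upper and lower bounds with constants that depend only on $a$, $\kappa$, and $c_0$. The lower bound needs only Eq. (2).*

The protocol that attains Eq. (8) follows the recentering rule of Ref. [10]. It computes a maximum-likelihood estimate from the latest round and moves the critical point there. After $k_*$ rounds it keeps the bias fixed and pools the remaining data. It uses no quantum memory, and its error bound holds at every $\theta\in I$. Quantum memory and collective measurements can therefore improve only the constant.

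These results contain the operational statement of Ref. [7]. For $M=k=1$ and $R>e$, they give $\Sigma_1\ge cw^2R^{2\min(a,1)}$. A single probe can thus reach the critical precision $w$ only when $R=O(1)$, where its gain is constant.

At larger prior widths, the gain for $a<1$ grows without limit. With the extensive exponents, Eq. (8) gives

$$\Sigma_1\asymp\frac{W^{2-d\nu}}{MN},\qquad\eta_1\asymp\sqrt{MNW^{d\nu}}.\tag{9}$$

This gives the no-go result of Ref. [10] its sharp dependence on $W$ and extends it to the super-HL range $d\nu<1$. With feedback and $M=1$, the number of rounds needed to reach $\Sigma_k=O(w^2)$ is

$$\frac{\ln\ln R}{\ln(1/a)}+O(1).\tag{10}$$

Doubly logarithmic iteration counts are familiar from controlled frequency estimation [14] and batched bandits [15]. Here the count is both necessary and sufficient, and its coefficient is set by a critical exponent.

*Single-particle Stark chain.—* The first model is [3,7]

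$$H=\sum_{i=1}^{N-1}\big(|i\rangle\langle i+1|+|i+1\rangle\langle i|\big)+x\sum_{i=1}^Ni\,|i\rangle\langle i|,\tag{11}$$

with $b\in I$ and $W\le1$. We prove that its ground state satisfies

$$F_Q\le C\,(N^{-3}+|x|)^{-2},\tag{12}$$

in agreement with the exponents fitted in Refs. [3,7]. This is Eq. (2) with $w=N^{-3}$ and $a=1$. By Eq. (6), one probe improves on the prior SD by at most an absolute constant, whatever the values of $N$ and $W\le1$.

Equation (6) also shows that an MSE of order $N^{-6}$ requires $\Omega(\ln R)$ rounds when $M=1$. This order is attained. The half of the chain in which the particle is found gives a noisy reading of the sign of $x$, and noisy bisection [16] reaches an MSE of order $N^{-6}$ in $O(\ln R)$ rounds.

*Modular transverse-field XY chain.—* The second model is [4,7]

$$H=-\sum_{i=1}^NJ_i\big(\gamma_+\sigma^x_i\sigma^x_{i+1}+\gamma_-\sigma^y_i\sigma^y_{i+1}\big)+(\theta_c+x)\sum_{i=1}^N\sigma^z_i.\tag{13}$$

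Here $\gamma_\pm=(1\pm\gamma)/2$ with $0<\gamma\le1$, and $J_i$ alternates between $1$ and $J>0$. The chain is a ring with $N$ divisible by 4, and the probe is its ground state in the sector $\prod_i\sigma_i^z=1$. The upper critical field is $\theta_c=\sqrt{(\gamma_++J\gamma_-)(\gamma_-+J\gamma_+)}$.

We take $b\in I$ and $W\le\bar W$. The constant $\bar W<\theta_c$ excludes the other transition through the condition $(\theta_c-\bar W)^2>\theta_c^2-J(1+\gamma^2)$. For the values $\gamma=0.3$ and $J=0.4$ of Ref. [7], $\theta_c\approx0.694$ and $\bar W=0.47$ is allowed. The Ising chain is the case $\gamma=J=1$.

We prove Eqs. (2) and (3) for this model with $w=1/N$ and $a=1/2$, using a readout of every spin in the $\sigma^z$ basis. Result 3 therefore holds with no scaling assumption, and

$$\Sigma_k\asymp\frac{(MNW)^{2^{1-k}}}{M^2N^2},\qquad\eta_k\asymp(MNW)^{1-2^{-k}}\qquad(k\le k_*).\tag{14}$$

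A single probe already gains a factor of order $\sqrt{NW}$. For fixed $W$ and $M=1$, the optimal MSE in successive rounds scales as $N^{-1},N^{-3/2},N^{-7/4},\dots$. It reaches the HL scaling $N^{-2}$ after $\log_2\ln(NW)+O(1)$ preparations. Two preparations suffice for the exponent seen numerically in Ref. [10].

Rounds can also be traded for repetitions. For fixed $k\ge2$, Eq. (8) shows that the QCRB scaling $1/(MN^2)$ is attainable if and only if $M$ is at least of order $(NW)^{1/(2^{k-1}-1)}$.

*Conclusion and discussion.—* The global performance of a critical sensor is set by the tail of its QFI. Fast tails allow only a constant gain per probe. Slow tails allow an unbounded gain, and a doubly logarithmic number of feedback rounds replaces precise prior knowledge.

The lower bounds on $\Sigma_k$ extend to any unimodal prior density $P$, with $W=1/\max P$, if their hypotheses hold on its support. They also survive $\theta$-independent noise, which cannot increase the QFI.

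The method also applies to the first-order and topological transitions left open in Ref. [7]. The avoided crossing $w\sigma^x+x\sigma^z$ has $F_Q=w^2/(w^2+x^2)^2$, which obeys Eq. (2) with $a=\kappa=2$. Reaching an exponentially small $w=e^{-cN}$ from a fixed prior then takes $\Omega(N)$ single-probe rounds.

More generally, let $H=H_b+\theta V$ with arbitrary $H_b$, and let $\lambda$ be the spectral width of $V$. Put $\Lambda=M\beta\lambda$ for Gibbs states at inverse temperature $\beta$. Put $\Lambda=2M\lambda/\Delta$ for nondegenerate ground states with a gap of at least $\Delta$ for all settings and all $\theta\in I$. For $\Lambda W>e$, Result 1 gives

$$\Sigma_k\ge\frac{(\Lambda W)^{2^{1-k}}}{32\Lambda^2},\qquad k\le\lceil\log_2\ln(\Lambda W)\rceil.\tag{15}$$

For $\lambda=O(N)$ and fixed $\beta$, $M$, and $W$, no transition of any type beats the SQL scaling without feedback.

We have counted preparations rather than preparation time, and we have not optimized constants. Control settings in coherent superposition and multiparameter estimation are outside our analysis.

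---

# Supplemental Material

We derive the adaptive QZZB, apply it to slow and fast tails, and analyze the matching protocol. We then treat the two models and derive Eq. (15). The positive constants $c$ and $C$ may change from line to line. They never depend on $N$, $W$, $M$, or $k$.

## I. Derivation of the adaptive quantum Ziv-Zakai bound

Let $X(\theta)$ be a positive operator-valued function that vanishes as $|\theta|\to\infty$. Define its mass and half its total variation by

$$A[X]=\int d\theta\,\mathrm{Tr}X(\theta),\qquad S[X]=\frac12\sup_{\theta_1<\dots<\theta_n}\sum_i\|X(\theta_{i+1})-X(\theta_i)\|_1.$$

Let $X_j(\theta)=P(\theta)\sigma_j(\theta)$, where $P$ is the prior density and $\sigma_j$ is the state of the memory and record after $j$ rounds. Then $A[X_j]=1$. For a unimodal prior, $S[X_0]=\max P=1/W$. We extend each $\rho_b(\theta)$ by its endpoint values outside the support of $P$. For continuous outcomes, the sums below are integrals.

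*Instruments.* An instrument $\{\mathcal I_y\}$ obeys $\sum_y\|\mathcal I_y(Z)\|_1\le\sum_y\mathrm{Tr}\,\mathcal I_y(|Z|)=\|Z\|_1$ for Hermitian $Z$. Write $q_y=\mathrm{Tr}\,\mathcal I_y(X)$ and $m_y=\sup_\theta q_y$. The function $q_y$ rises from zero to $m_y$ and returns to zero, so

$$\sum_ym_y\le\sum_yS[\mathcal I_yX]\le S[X].\tag{S1}$$

*Final measurement.* If $q_y(\theta)$ is the joint density of the outcome and the parameter, the Ziv-Zakai bound [8] reads

$$\Sigma\ge\frac12\int_0^\infty d\tau\,\tau\int d\theta\sum_y\min\{q_y(\theta),q_y(\theta+\tau)\}.$$

The right side is monotone in $q_y$, so we may compute it from any $X$ with $0\le X\le X_k$. Use $2\min(u,v)=u+v-|u-v|$ and $\int d\theta\,\|X(\theta+\tau)-X(\theta)\|_1\le2\tau S[X]$. The inner integral is then at least $A[X]-\tau S[X]$. Integrating up to $\tau=A[X]/S[X]$ gives

$$\Sigma\ge\frac{A[X]^3}{12\,S[X]^2}.\tag{S2}$$

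*One round.* A round maps $X$ to $X'=\bigoplus_y\mathcal I_y(X)\otimes\rho_{b(y)}^{\otimes M}$, where $y$ includes the earlier record. Every state family obeys $\|\partial_\theta\rho\|_1\le\sqrt{F_Q}$. To see this, measure in the eigenbasis of $\partial_\theta\rho$ and apply the Cauchy-Schwarz inequality. The product rule for variation, additivity of the QFI, and Eq. (S1) then give

$$S[X']\le S[X]+\sum_y\frac12\int d\theta\,q_y(\theta)\sqrt{MF_Q[\rho_{b(y)}(\theta)]}.\tag{S3}$$

Write $q_y=\int_0^{m_y}dt\,\mathbf 1_{\{q_y>t\}}$ and $A_y=\int q_y$. By Eq. (4) and Jensen's inequality, the $y$th term is at most

$$\int_0^{m_y}dt\,L\big(|\{q_y>t\}|\big)\le m_yL(A_y/m_y).$$

A second use of Jensen's inequality bounds the sum over $y$ by $mL(A[X]/m)$, where $m=\sum_ym_y$. This expression is nondecreasing in $m$, because $L(u)/u$ is nonincreasing. Equation (S1) therefore yields

$$S[X']\le S[X]\,\big\{1+L(A[X]/S[X])\big\}.\tag{S4}$$

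The right side increases with $S[X]$, so induction gives $S[X_j]\le1/W_j$. Together with Eq. (S2), this proves Result 1.

## II. Regimes of slow and fast tails

*Slow tails, $k\le k_*$.* Among sets of measure $u$, the integral of $f$ is largest on $[-u/2,u/2]$. For $a<1$ we may therefore take

$$L(u)=D\sqrt M\,(u/w)^{1-a},\qquad D=\frac{\kappa}{1-a}.$$

With $z_j=w/W_j$, Eq. (5) becomes $z_{j+1}=z_j+D\sqrt M\,z_j^a$. Note also that $\varepsilon_0=R$ and $\varepsilon_{j+1}=\varepsilon_j^a/\sqrt M$. We claim that

$$z_j\le\frac{C_1}{\varepsilon_j}\quad(j\le k_*),\qquad C_1=\max\Big\{1,\Big(\frac D{1-e^{a-1}}\Big)^{1/(1-a)}\Big\}.\tag{S5}$$

This holds for $j=0$. For $j<k_*$ we have $\varepsilon_j>e$, and the induction hypothesis gives

$$\varepsilon_{j+1}z_{j+1}\le\frac{C_1\varepsilon_j^{a-1}}{\sqrt M}+DC_1^a\le C_1e^{a-1}+DC_1^a\le C_1.$$

Hence $\Sigma_k\ge w^2\varepsilon_k^2/(12C_1^2)$ for $k\le k_*$.

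*Slow tails, $k>k_*$.* The last $n=k-k_*$ rounds form a channel $\Phi_\theta$. Set $\phi=\kappa|\theta-\theta'|/(2w)$ and suppose that $\phi\le\pi/2$. The Bures angle is at most the Bures length, so $\mathcal F(\rho_b(\theta),\rho_b(\theta'))\ge\cos\phi$ for every $b$.

Fidelity is monotone under channels, additive over classical blocks, and multiplicative over tensor products. Thus $\mathcal F(\Phi_\theta\sigma,\Phi_{\theta'}\sigma)\ge\cos^{nM}\phi$ for every state $\sigma$, and

$$\|\Phi_\theta\sigma-\Phi_{\theta'}\sigma\|_1\le2\sqrt{1-\cos^{2nM}\phi}\le\frac{\kappa\sqrt{nM}}{w}\,|\theta-\theta'|.$$

Apply the product rule to $X_k(\theta)=\Phi_\theta X_{k_*}(\theta)$. Since $\varepsilon_{k_*}=\varepsilon_{k_*-1}^a/\sqrt M\ge1/\sqrt M$, Eq. (S5) gives

$$S[X_k]\le S[X_{k_*}]+\frac{\kappa\sqrt{nM}}{2w}\le\Big(C_1+\frac\kappa2\Big)\frac{\sqrt{nM}}w.$$

Equation (S2) completes the lower bound in Result 3.

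*Fast tails.* For $a\ge1$ we have $f(x)\le\kappa/|x|$. We discard the histories in which the critical point lands very close to $\theta$. Start with $Y_0=X_0$. Given $Y_j$, with mass $A_j$ and half variation $S_j$, set $\delta=A_j/(2S_j)$ and

$$Y_{j+1}(\theta)=\bigoplus_y\mathbf 1_{\{|\theta-b(y)|\ge\delta/2\}}\;\mathcal I_y(Y_j(\theta))\otimes\rho_{b(y)}(\theta)^{\otimes M}.$$

Then $0\le Y_j\le X_j$ for all $j$. By Eq. (S1), the discarded mass is at most $\delta\sum_ym_y\le A_j/2$, so $A_{j+1}\ge A_j/2$.

The indicator creates two jumps of size at most $m_y$ in block $y$. Together, these add at most $S_j$ to the half variation. On sets that avoid the discarded interval, Eq. (4) holds with $L(u)=\kappa\sqrt M\ln(1+u/\delta)$. The derivation of Eq. (S4) therefore gives

$$S_{j+1}\le S_j\big[2+L(A_j/S_j)\big]=S_j\big(2+\kappa\sqrt M\ln3\big).$$

Inserting $Y_k$ into Eq. (S2) proves Result 2.

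## III. Attainability of the bound

*One round.* We use the likelihood-ratio method of Ref. [17]. Apply the measurement of Eq. (3) to $M$ copies, and let $\hat x$ maximize the likelihood over $I-b\subset[-W,W]$.

Work in the coordinate $t=\sqrt M g(x)$, with true value $t_0$ and estimate $\hat t$. Let $Z(t)$ be the square root of the likelihood ratio between $t$ and $t_0$. Equations (3) and (2) give, respectively,

$$\mathbb E\,Z(t)\le e^{-c_0(t-t_0)^2},\qquad\mathbb E\,Z'(t)^2\le\tfrac14.$$

For an integer $n\ge0$, divide the allowed values with $n\le|t-t_0|\le n+1$ into at most $2\ell$ intervals of length at most $1/\ell$. If $\hat t$ lies in one such interval $K$, then $\sup_KZ\ge1$. So either $Z\ge1/2$ at the left end of $K$, or $\int_K|Z'|\ge1/2$.

By Markov's inequality, the first event has probability at most $2e^{-c_0n^2}$. The second has probability at most $4|K|\int_K\mathbb E Z'^2\le\ell^{-2}$. With $\ell=\lceil e^{c_0n^2/2}\rceil$, the distance $\zeta=|\hat t-t_0|$ obeys

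$$\Pr(n\le\zeta\le n+1)\le10\,e^{-c_0n^2/2}.\tag{S6}$$

Integrating $f$ gives $1/f=(w/\kappa)[1+(1-a)|g|/\kappa]^{a/(1-a)}$. Between $x$ and $\hat x$, the function $g$ changes by at most $\zeta$. Consequently,

$$|\hat x-x|\le\frac{\zeta\,[1+(1-a)\zeta/\kappa]^{a/(1-a)}}{\sqrt M f(x)}.$$

All moments of $\zeta$ are bounded by Eq. (S6), so

$$\mathbb E(\hat x-x)^2\le\frac{C_2^2w^2}M\Big(1+\frac{|x|}w\Big)^{2a},\tag{S7}$$

where $C_2$ depends only on $a$, $\kappa$, and $c_0$.

*Feedback.* Fix $\theta\in I$. Let $\hat\theta_0$ be the center of $I$. In round $j+1$, set $b=\hat\theta_j$ and $\hat\theta_{j+1}=b+\hat x\in I$. Define $r_j^2=\mathbb E(\hat\theta_j-\theta)^2/w^2$. Average Eq. (S7) over the earlier rounds. The Jensen and Minkowski inequalities give

$$r_{j+1}\le\frac{C_2(1+r_j)^a}{\sqrt M},\qquad r_0\le R.$$

Since $a<1$, we can choose $C_3\ge1$ with $C_2(1+C_3)^a\le C_3$. If $r_j\le C_3\varepsilon_j$ and $j<k_*$, then $1+r_j\le(1+C_3)\varepsilon_j$, and so $r_{j+1}\le C_3\varepsilon_{j+1}$. This proves the upper bound for $k\le k_*$.

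For $k>k_*$, fix $b=\hat\theta_{k_*}$ and apply Eq. (S7) to the remaining $M(k-k_*)$ copies together. Since $r_{k_*}\le eC_3$, the MSE is at most $Cw^2/[M(k-k_*)]$. This completes the proof of Result 3.

## IV. Analysis of the Stark chain

By reflection it suffices to treat $0\le x\le1$. Apply the gauge transformation $|i\rangle\to(-1)^i|i\rangle$ and shift the energy by 2. The ground state then has amplitudes $\psi_i>0$, and

$$\psi_{i+1}+\psi_{i-1}=(2+xi-E)\psi_i,\qquad\psi_0=\psi_{N+1}=0.\tag{S8}$$

Let $p_i=\psi_i^2$, and let $\xi=\sum_iip_i\in[1,N]$ be the mean position.

*Localization.* The kinetic term is nonnegative, so $x\xi\le E$. A sine wave on the first $n\le N$ sites gives $E\le\pi^2/n^2+xn$. For $x\ge N^{-3}$, choose $n=\lceil x^{-1/3}\rceil\le2x^{-1/3}$. This yields

$$\xi\le\min(N,12x^{-1/3}),\tag{S9}$$

which holds trivially for smaller $x$.

*Exponential tail.* The ratios $r_i=\psi_{i+1}/\psi_i$ obey $1/r_{i-1}=2+xi-E-r_i$ and $r_{N-1}>r_N=0$. Downward induction shows that $r_i$ is nonincreasing in $i$. We claim that

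$$p_{i+1}/p_i\le2^{-1/(7\xi)}\qquad(7\xi\le i\le N).\tag{S10}$$

Assume $N\ge7\xi$, since the claim is otherwise empty. By Markov's inequality, some site $i_1\le2\xi$ has $p_{i_1}\ge1/(4\xi)$. Likewise, among the first $\lceil4\xi\rceil$ sites beyond $2\xi$, some $i_2\le7\xi$ has $p_{i_2}\le1/(8\xi)$. There are at most $7\xi$ successive ratios $p_{i+1}/p_i$ between these sites, and their product is at most $1/2$. Monotonicity now gives Eq. (S10). In particular, $\sum_ii^4p_i\le C\xi^4$.

*QFI.* Put $u_i=\partial_x\ln\psi_i$. Differentiate Eq. (S8), use $\partial_xE=\xi$, multiply by $\psi_i$, and sum over sites. The result is

$$\psi_i\psi_{i+1}(u_{i+1}-u_i)=\sum_{j\le i}(j-\xi)p_j=-\sum_{j>i}(j-\xi)p_j.$$

If $\psi_{i+1}\ge\psi_i$, then $i<7\xi$ and $p_j\le\psi_i\psi_{i+1}$ for all $j\le i$. The first sum gives $|u_{i+1}-u_i|\le7\xi(i+\xi)$.

Otherwise $\psi_i\psi_{i+1}\ge p_{i+1}$, and all later ratios are below one. Equation (S10) then gives $p_{i+1+l}\le2^{1-l/(7\xi)}p_{i+1}$ for $l\ge0$, and the second sum gives $|u_{i+1}-u_i|\le C\xi(i+\xi)$.

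Summing the increments gives $|u_i-u_1|\le C\xi i(i+\xi)$. Therefore

$$F_Q=4\,\mathrm{Var}_p(u)\le C\xi^2\sum_ip_i\,i^2(i+\xi)^2\le C\xi^6.$$

Together with Eq. (S9), this proves Eq. (12).

*Bisection.* Let $v=(96/N)^3$. We may assume $W\ge2v$, since otherwise the prior alone gives an MSE of order $N^{-6}$. Declare $x>0$ if the particle is found at $i\le N/2$, and $x<0$ otherwise. By Eq. (S9), Markov's inequality, and reflection, this is correct with probability at least $3/4$ whenever $|x|\ge v$.

We use the following result of Ref. [16]. A target can be located among $n$ ordered points, with failure probability at most $\delta$, by $O(\ln(n/\delta))$ independent comparisons that are each correct with probability at least $3/4$.

Place a grid of spacing $2v$ in $I$, split it into three interleaved subgrids, and search each subgrid with $\delta=(v/W)^2$. At most one grid point is closer than $v$ to $\theta$. At least two searches therefore use only reliable comparisons. With probability at least $1-2\delta$, both return a cell of length at most $6v$ that contains $\theta$. The median of the three cell midpoints is then within $3v$ of $\theta$. Its MSE is at most $9v^2+2\delta W^2=11v^2$, and the number of rounds is $O(\ln R)$.

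## V. Analysis of the XY chain

*Fidelity.* Let $h=\theta_c+x$. In the even sector, the Jordan-Wigner transformation gives $H=-i\sum_{l,m}\mu_lT_{lm}\tilde\mu_m$, with Majorana operators $\mu_l,\tilde\mu_l$ and antiperiodic boundary conditions. The nonzero entries are $T_{ll}=h$, $T_{l+1,l}=J_l\gamma_+$, and $T_{l,l+1}=J_l\gamma_-$. At the cell momenta $q=2\pi(2n+1)/N$, the blocks of $T$ and their determinants are

$$T_q=\begin{pmatrix}h&\gamma_-+J\gamma_+e^{-iq}\\ \gamma_++J\gamma_-e^{iq}&h\end{pmatrix},$$

$$D_q=h^2-\theta_c^2+\tfrac12J(1+\gamma^2)(1-\cos q)+iJ\gamma\sin q.\tag{S11}$$

The allowed momenta exclude $0$ and $\pi$, so $D_q\ne0$ for every real $h$. The fermionic vacuum thus connects continuously to the polarized state at $h\to\infty$, and it has even parity.

In the $\sigma^z$ basis, the off-diagonal elements of $H$ are $-J_i$ and $-J_i\gamma$, and they connect all even configurations. By the Perron-Frobenius theorem, the probe has strictly positive amplitudes on these configurations. For single-spin readout, the left side of Eq. (3) therefore equals $\mathcal F$.

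For two such vacua, $\mathcal F^2=|\det[(U+U')/2]|$, where $U$ and $U'$ are the unitary polar factors of $T$ and $T'$ [18]. Let $\chi_{q,1},\chi_{q,2}\in(-\pi,\pi]$ be the eigenphases of $U_q^\dagger U_q'$. The blocks $q$ and $-q$ contribute equally, so

$$\mathcal F=\prod_{0<q<\pi}\cos\frac{\chi_{q,1}}2\cos\frac{\chi_{q,2}}2,\qquad F_Q=\sum_{0<q<\pi}\|\partial_hU_q\|_2^2,\tag{S12}$$

where $\|\cdot\|_2$ is the Hilbert-Schmidt norm.

*Size of the determinant.* For $|x|\le\bar W$ and $0\le q\le\pi$,

$$c(|x|+q)\le|D_q|\le C(|x|+q).\tag{S13}$$

The upper bound is immediate. For $q\le\pi/2$, the lower bound follows from $|\mathrm{Im}D_q|\ge cq$ and $|\mathrm{Re}D_q|\ge c|x|-Cq$. For $q\ge\pi/2$ it follows by compactness, since the condition on $\bar W$ ensures $D_\pi>0$.

*Proof of Eq. (2).* Write $T_q=U_qP_q$ with $P_q>0$, and set $\Omega=U_q^\dagger\partial_hU_q$. Since $\partial_hT_q$ is the identity,

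$$\Omega P_q+P_q\Omega=U_q^\dagger-U_q.$$

In the eigenbasis of $P_q$, this gives $\|\Omega\|_2\le\sqrt2\,\|T_q^{-1}\|=\sqrt2\,\|T_q\|/|D_q|$. Equations (S12) and (S13) then yield

$$F_Q\le C\sum_{n\ge0}\Big(|x|+\frac{2\pi(2n+1)}N\Big)^{-2}\le\frac{\kappa^2N^2}{1+N|x|}$$

for a suitable constant $\kappa$. This is Eq. (2) with $w=1/N$ and $a=1/2$.

*Proof of Eq. (3).* Let $\varphi_q=\arg D_q\in(0,\pi)$, and let $\Delta\varphi_q$ be its change from $x$ to $x'$. Since $\det U_q=e^{i\varphi_q}$, we have $\chi_{q,1}+\chi_{q,2}\equiv\Delta\varphi_q\pmod{2\pi}$. Hence $|\chi_{q,1}|+|\chi_{q,2}|\ge|\Delta\varphi_q|$. Using $\cos(\chi/2)\le e^{-\chi^2/8}$ for $|\chi|\le\pi$, we find

$$-\ln\mathcal F\ge\frac1{16}\sum_{0<q<\pi}(\Delta\varphi_q)^2.$$

Set $s=\max(|x|,|x'|)+1/N$ and $Q=\min(\pi/2,2\pi s)$. Then $Q\ge2\pi/N$ and $Q\ge cs$. The derivative $\partial_h\varphi_q=-2hJ\gamma\sin q/|D_q|^2$ has a fixed sign. For $q\le Q$, Eq. (S13) therefore gives $|\Delta\varphi_q|\ge cq|x-x'|/s^2$. Since $\sum_{0<q\le Q}q^2\ge cNQ^3$,

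$$-\ln\mathcal F\ge\frac{cN(x-x')^2}s.$$

Finally, $g(x)=2\kappa\,\mathrm{sgn}(x)\big(\sqrt{1+N|x|}-1\big)$, and therefore $|g(x)-g(x')|\le4\kappa\sqrt{N/s}\,|x-x'|$. This proves Eq. (3).

## VI. Analysis without a scaling ansatz

We bound the QFI by the susceptibility $-\partial_\theta\langle V\rangle$, whose integral over $I$ is at most $\lambda$. The ground-state form of this argument appears in Ref. [19] and the thermal inequality in Ref. [20]. A related integration is used for thermometry in Ref. [21].

For a ground state, perturbation theory gives

$$F_Q=4\sum_{n>0}\frac{|V_{n0}|^2}{(E_n-E_0)^2}\le\frac4\Delta\sum_{n>0}\frac{|V_{n0}|^2}{E_n-E_0}=-\frac2\Delta\,\partial_\theta\langle V\rangle.$$

For a Gibbs state with eigenvalues $p_n$, let $\ell_{mn}$ be the logarithmic mean of $p_m$ and $p_n$, and let $\tilde V=V-\langle V\rangle$. Then $(\partial_\theta\rho)_{mn}=-\beta\ell_{mn}\tilde V_{mn}$. Since $\ell_{mn}\le(p_m+p_n)/2$,

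$$F_Q=\sum_{m,n}\frac{2|(\partial_\theta\rho)_{mn}|^2}{p_m+p_n}\le\beta^2\sum_{m,n}\ell_{mn}|\tilde V_{mn}|^2=-\beta\,\partial_\theta\langle V\rangle.$$

In both cases $\int_IMF_Q\,d\theta\le\Lambda$ for every setting. By the Cauchy-Schwarz inequality, Eq. (4) holds with $L(u)=\sqrt{\Lambda u}/2$. This has the form used in Sec. II with $a=D=1/2$, $w=1/\Lambda$, and $M$ absorbed into $\Lambda$. Equation (S5) then has $C_1<1.62$, so $12C_1^2<32$. This proves Eq. (15).
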